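\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\def\d{\partial}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The damped Benjamin--Feir instability]{A Semicircle Law for the Weakly Damped Benjamin--Feir Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the final state of a modulationally unstable plane wave for the focusing cubic nonlinear Schr\"odinger equation with a weak linear damping on the torus. Once the exponential decay is factored out, the mass of each Fourier mode has a limit as $t\to\infty$. For generic data near the plane wave of amplitude $A$, we let first the damping and then the perturbation tend to zero. We prove that the final masses converge to an explicit discretization of the semicircle density on the unstable band $[-2A,2A]$. The number of unstable modes is arbitrary and no symmetry is imposed.

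The proof uses an averaging theorem, valid for all times and for generic data of any size, to replace the constant damping by a time-dependent one for which the equation is integrable. Its conserved quantities give two opposite inequalities for the final spectrum, and these have only one common solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the focusing cubic nonlinear Schr\"odinger (NLS) equation with a weak linear damping,
\begin{equation}\label{eq:nls}
\begin{cases}
\ii\d_t\psi+\d_{xx}\psi+2|\psi|^2\psi+\ii\eps\psi=0,\\
\psi(0)=\psi_0\in H^1(\T),
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$ and $0<\eps\le1$. The equation describes envelopes of waves on deep water and in optical fibers, and the last term accounts for losses. We write $\langle f\rangle$ for the mean of $f$ over $\T$ and $\hat f(n)=\langle fe^{-\ii nx}\rangle$. Solutions are global, and the mass $M[\psi]=\langle|\psi|^2\rangle$ decays exactly like $e^{-2\eps t}$. Thus every solution tends to zero, and the problem is to find its shape. The limits
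\begin{equation}\label{eq:N}
N_n^\eps(\psi_0)=\lim_{t\to\infty}e^{2\eps t}|\hat\psi(t,n)|^2,\qquad n\in\Z,
\end{equation}
exist and add up to $M[\psi_0]$, see Subsection \ref{ss:laws}. We call this sequence the \emph{final spectrum}. It records the effect of a strongly nonlinear evolution that lasts for a time of order $1/\eps$.

Antonelli and Shakarov \cite{AS} showed that a solution which starts $\eps$-close to a cnoidal wave, and is even and half-anti-periodic, follows the cnoidal family for all times. Their work leads to two questions. What replaces the slowly varying cnoidal wave for general data? And where does a periodic wave end up when it is unstable? We answer the first question for generic data, and the second for the basic unstable wave, the plane wave with initial value $\psi_0=A>0$.

For $\eps=0$, the modes $0<|n|<2A$ of a perturbation of this wave grow exponentially. This is the Benjamin--Feir instability \cite{BF}. Its nonlinear stage is a recurrent exchange of mass between the carrier $n=0$ and the sidebands \cite{GS}. Segur et al.\ \cite{Segur} proved that any damping $\eps>0$ makes the plane wave stable. In particular, for fixed $\eps$, the final spectrum concentrates on $n=0$ as $\psi_0\to A$.

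That result requires the damping to stop the growth before it saturates. In the opposite regime, experiments \cite{Kim} show that a very small loss changes the dynamics at leading order. Coppini, Grinevich and Santini \cite{CGS} asked what happens in this regime. They gave an asymptotic description for one unstable mode and for times $t\ll\eps^{-1/2}$. Here we treat any number of unstable modes and go to $t=\infty$.

Our strategy has two parts. The first is an averaging argument. We show that the imaginary parts of the periods of the spectral curve of $\psi$ decay like $e^{-2\eps t}$, with errors of order $\eps$. No equidistribution of phases is needed, because the error term is the time derivative of a bounded function. The spectral curve could become singular, which would leave its later motion undetermined. We exclude this when the initial periods are rationally independent. The final spectrum then has a limit as $\eps\to0$, and this limit consists of periods of the initial curve.

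This argument does not tell us \emph{which} periods occur. That depends on how the branch points wind around each other during the slow evolution. The second part avoids following them. The limit is unchanged if $\eps$ is replaced by $\eps/(1+2\eps t)$, and with this damping the equation has a Lax pair. We estimate its conserved quantities at the initial time and compute them at $t=\infty$. One estimate says that the final spectrum is at least as spread out as a semicircle. Another says that it is at most as spread out.

To state the result, let $(S_n(A))_{n\in\Z}$ be the unique finitely supported sequence such that
\begin{equation}\label{eq:S}
\frac{S_n+S_{n+1}}2=\frac1{2\pi}\int_n^{n+1}\sqrt{(4A^2-p^2)_+}\,dp\qquad\text{for all }n\in\Z.
\end{equation}
Explicitly, for $n\ge0$,
\begin{equation}\label{eq:S2}
S_n=S_{-n}=\frac1\pi\sum_{j\ge n}(-1)^{j-n}\int_j^{j+1}\sqrt{(4A^2-p^2)_+}\,dp .
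\end{equation}
The set $\G\subset H^1(\T)$ of \emph{nonresonant} data is defined in Subsection \ref{ss:curve}. Its complement is meagre. Moreover, an $H^1$-valued random Fourier series lies in $\G$ almost surely if the real and imaginary parts of its coefficients are independent and have densities (Proposition \ref{prop:generic}).

\begin{theorem}\label{thm:main}
\textup{(i)} For every $\psi_0\in\G$, the limit $I(\psi_0)=\lim_{\eps\to0}N^\eps(\psi_0)$ exists in $\ell^1(\Z)$, and
\[
|N_n^\eps(\psi_0)-I_n(\psi_0)|\le C(\psi_0,n)\,\eps .
\]
\textup{(ii)} For every $A>0$,
\[
\lim_{\substack{\psi_0\in\G\\ \|\psi_0-A\|_{H^1}\to0}}\ \lim_{\eps\to0}\ \lim_{t\to\infty}\ \sum_{n\in\Z}\Big|e^{2\eps t}|\hat\psi(t,n)|^2-S_n(A)\Big|=0 .
\]
\end{theorem}

The limit in (ii) does not depend on the shape of the perturbation. If $A\le1/2$, there is no unstable mode and all the mass stays in the carrier. If $A>1/2$, the carrier is permanently depleted, so the limits $\eps\to0$ and $\psi_0\to A$ do not commute. For instance, when $A=1$,
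\[
S_0=\frac{\sqrt3}{\pi}-\frac13\approx0.218,\qquad S_{\pm1}=\frac23-\frac{\sqrt3}{2\pi}\approx0.391 .
\]
For large $A$, a summation by parts in \eqref{eq:S2} gives $S_n=\frac1{2\pi}\sqrt{(4A^2-n^2)_+}+O(\sqrt A)$. The carrier then keeps a fraction of about $1/(\pi A)$ of the mass.

Some genericity assumption is necessary in (ii), as $\psi_0=A$ shows. We do not quantify how small $\eps$ must be in terms of $\psi_0-A$. Part (i) follows from Theorem \ref{thm:adiabatic}, which describes the spectral curve at all times and answers the first question above.

We close with some related work. Averaged (Whitham) equations for perturbed wave trains were derived formally in \cite{FM,Kam}; the second paper includes one-phase solutions of \eqref{eq:nls}. For the KdV equation, averaging on times of order $1/\eps$ was justified with random forcing in \cite{KP}, and for smoothing perturbations and typical data in \cite{Huang}. The description of actions as periods goes back to \cite{FlM}, and action-angle variables near generic tori of the focusing NLS equation were constructed in \cite{KT}. The stability of homogeneous states under nonlinear damping is studied in \cite{Sh}. In the physics literature, slow changes of the coupling in the thermodynamic limit are treated in \cite{KCB}. The experiments in \cite{Fache} show that damping bends the spectrum of a soliton gas into a half circle in the complex plane, which is a different object from the distribution \eqref{eq:S}.

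Several of our tools are borrowed. Proposition \ref{prop:berry} is a version of the relation between Berry phases and adiabatic currents \cite{Th}. Lax pairs with a variable spectral parameter are classical \cite{BZM}. The one we use corresponds, by the pseudo-conformal transformation, to the NLS equation on the line with a sum of Dirac masses as datum. Proposition \ref{prop:limit} is a counterpart of the description of polygonal vortex filaments by Banica and Vega \cite{BV}, and the matrix product in it is an $SU(2)$ nonlinear Fourier series \cite{AT}. Lemma \ref{lem:schur} is Schur's determinant formula \cite{Schur} with a change of sign.

Section \ref{sec:prel} fixes the notation and introduces spectral curves. Section \ref{sec:adiab} proves the averaging theorem. Section \ref{sec:exact} constructs the conserved quantities of the integrable damping law. In Section \ref{sec:semi} we estimate them near the plane wave and prove Theorem \ref{thm:main}. Two technical proofs are given in the Appendix.

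\section{Preliminaries}\label{sec:prel}

\subsection{Two damping laws}\label{ss:laws}
We consider
\begin{equation}\label{eq:gen}
\ii\d_t\psi+\d_{xx}\psi+2|\psi|^2\psi+\ii\gamma(t)\psi=0,\qquad \gamma(t)=\eps\quad\text{or}\quad\gamma(t)=\frac{\eps}{1+2\eps t}.
\end{equation}
We call these the \emph{constant} law and the \emph{integrable} law. In both cases the slow time $\tau(t)=\int_0^t\gamma$ increases to infinity. The function $v=e^\tau\psi$ solves $\ii v_t+v_{xx}+2e^{-2\tau}|v|^2v=0$, and its mass is constant.

Let $E=\langle|v_x|^2-e^{-2\tau}|v|^4\rangle$. The Gagliardo--Nirenberg inequality gives $\langle|v|^4\rangle\le\frac12\langle|v_x|^2\rangle+C\le E+2C$, with $C$ depending only on the mass. Since $E'=2\gamma e^{-2\tau}\langle|v|^4\rangle$ and $\int_0^\infty2\gamma e^{-2\tau}dt=1$, Gronwall's lemma yields
\begin{equation}\label{eq:apriori}
\|\psi(t)\|_{H^1}\le C(R)\,e^{-\tau(t)}\qquad\text{if }\|\psi(0)\|_{H^1}\le R,
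\end{equation}
uniformly in $\eps$. Hence solutions are global, and smooth data give smooth solutions. For the constant law, $\frac d{dt}|\hat v(t,n)|^2=O(e^{-2\eps t})$, so the limits \eqref{eq:N} exist.

\subsection{The discriminant}\label{ss:disc}
Let $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\qquad U=-\ii\lambda\sigma_3+Q,\qquad V=-2\ii\lambda^2\sigma_3+2\lambda Q+\ii\sigma_3(Q_x-Q^2).
\]
For constant $\lambda$, the matrix $U_t-V_x+[U,V]$ is obtained from $Q$ by replacing $\psi$ with $\psi_t-\ii\psi_{xx}-2\ii|\psi|^2\psi$. Both parts of the proof use the identity
\begin{equation}\label{eq:key}
\d_\lambda V=4\lambda\,\d_\lambda U+2Q .
\end{equation}

Let $\mathcal M(x,\lambda)$ be the propagator of $\phi_x=U\phi$ from $x$ to $x+2\pi$, and let $\Delta[\psi](\lambda)=\frac12\operatorname{tr}\mathcal M$. Along the undamped flow we have $\mathcal M_t=[V,\mathcal M]$, so $\Delta$ is conserved. We use the following standard facts, see \cite[Chapter I]{GK} and \cite[Section 2]{KT}. The matrix $\mathcal M$ is analytic in $\lambda$ and in the entries of $Q$, and bounded on bounded sets. The function $\Delta$ maps $\R$ into $[-1,1]$. Finally,
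\begin{equation}\label{eq:asym}
|\Delta(\lambda)-\cos2\pi\lambda|\le C(R)\frac{e^{2\pi|\Im\lambda|}}{1+|\lambda|}\qquad\text{if }\|\psi\|_{H^1}\le R,
\end{equation}
and the same bound holds when $Q$ is replaced by $sQ$, with $s\in\C$ and $\|s\psi\|_{H^1}\le R$.

Let $PW$ be the real Hilbert space of entire functions of exponential type at most $2\pi$ that are real and square integrable on $\R$. Put $D_n=\{|\lambda+n/2|<1/8\}$. The sampling theorem and the Plancherel--P\'olya inequality \cite[Chapter 2]{Young} give
\begin{equation}\label{eq:PP}
\|\delta\|^2=\frac12\sum_n|\delta(n/2)|^2,\qquad\sum_n\sup_{D_n}|\delta|^2\le C\|\delta\|^2\qquad(\delta\in PW).
\end{equation}
Also $\delta(\lambda)=o(e^{2\pi|\Im\lambda|})$ as $|\lambda|\to\infty$, uniformly on compact subsets of $PW$.

Let $\D=\cos2\pi\lambda+PW$. By \eqref{eq:asym}, Montel's theorem and dominated convergence, the map $\psi\mapsto\Delta[\psi]$ is continuous from $H^1$ to $\D$ and sends bounded sets to relatively compact sets.

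We call the zeros of $1-\Delta^2$ the \emph{roots}. By Rouch\'e's theorem, the following holds on any compact subset of $\D$, for every sufficiently large integer $K$:
\begin{equation}\label{eq:count}
\begin{gathered}
\text{there are two roots in each $D_n$ with $|n|>K$,}\\
\text{$4K+2$ roots in $\Omega_K=\{|\lambda|<K/2+1/4\}$, and no others.}
\end{gathered}
\end{equation}
If $\psi$ is small, then every $D_n$ contains two roots and there are no others.

\subsection{Spectral curves and periods}\label{ss:curve}
The spectral curve of $\Delta\in\D$ is
\[
\Sigma=\{(\lambda,k)\in\C\times(\C/\Z):\ \cos2\pi k=\Delta(\lambda)\}.
\]
A \emph{loop} is a smooth closed curve $C\subset\Sigma$ that does not pass over a root. We set
\[
P_C(\Delta)=-\frac1\pi\Im\oint_C\lambda\,dk .
\]
Keeping the projection of $C$ to the $\lambda$-plane fixed, we extend $P_C$ to nearby $\Delta$. An integration by parts shows that a variation $\dot\Delta$ produces
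\begin{equation}\label{eq:var}
\dot P_C=\frac1\pi\Im\oint_C\dot k\,d\lambda,\qquad\dot k=-\frac{\dot\Delta}{2\pi\sin2\pi k}.
\end{equation}

Let $\Gamma_n$ be the lift of $\d D_n$ on which $k$ is close to $\lambda$. It is defined for $|n|>K$, and for all $n$ if $\psi$ is small. If the two roots in $D_n$ coincide, then $k$ extends holomorphically to $D_n$ and $P_{\Gamma_n}=0$. For small $\psi$, second order perturbation theory gives $k=\lambda+\sum_m|\hat\psi(m)|^2/(2\lambda+m)+O(\|\psi\|_{H^1}^4)$ on $\Gamma_n$. Hence
\begin{equation}\label{eq:quad}
P_{\Gamma_n}=\frac\ii\pi\oint_{\Gamma_n}\lambda\,dk=|\hat\psi(n)|^2+O(\|\psi\|_{H^1}^4).
\end{equation}

If all roots are simple, $\Sigma$ is a Riemann surface, namely the double cover of $\C$ branched at the roots. We say that $\psi$ is \emph{nonresonant}, and write $\psi\in\G$, if all roots of $\Delta[\psi]$ are simple and
\[
\oint_C\lambda\,dk\ne0\qquad\text{for every nonzero }C\in H_1(\Sigma,\Z).
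\]
Complex conjugation of $(\lambda,k)$ acts on cycles, $C\mapsto\bar C$, and conjugates these integrals. So for nonresonant $\psi$ we have $P_C\ne0$ whenever $C\ne\bar C$ in homology. Note that $\bar\Gamma_n=-\Gamma_n$ and that the classes $\Gamma_n$ are linearly independent.

\begin{prop}\label{prop:generic}
The complement of $\G$ in $H^1(\T)$ is meagre. It is a null set for every probability measure on $H^1(\T)$ under which the variables $\Re\hat\psi(n)$, $\Im\hat\psi(n)$, $n\in\Z$, are independent and have densities.
\end{prop}

The proof is in the Appendix.

\section{Adiabatic control of the spectral curve}\label{sec:adiab}

For a functional $F$ we write $DF[\psi]=\frac d{ds}F[s\psi]|_{s=1}$. Along \eqref{eq:gen} we have $\frac d{dt}P_C=-\gamma\,DP_C$. We first show that $DP_C$ differs from $2P_C$ by a time derivative.

\begin{prop}\label{prop:berry}
Let $C$ be a loop on the curve of some $\Delta_*\in\D$. There is a smooth functional $B_C$, defined for all $\psi\in H^1$ with $\Delta[\psi]$ near $\Delta_*$, such that the solutions of \eqref{eq:gen} satisfy
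\begin{equation}\label{eq:ident}
\frac d{dt}\Big[e^{2\tau}(P_C-\gamma B_C)\Big]=e^{2\tau}\Big[\gamma^2DB_C-(2\gamma^2+\gamma')B_C\Big].
\end{equation}
Both $B_C$ and $DB_C$ are bounded on bounded sets. For $C=\Gamma_n$ and small $\psi$,
\begin{equation}\label{eq:small}
|B_C|+|DB_C|=O(\|\psi\|^2_{H^1}),\qquad DB_C-2B_C=O(\|\psi\|^4_{H^1}).
\end{equation}
\end{prop}

\begin{proof}
Fix $x$. Along $C$, the eigenvalue $e^{2\pi\ii k}$ of $\mathcal M(x,\lambda)$ is simple. Choose right and left eigenvectors $f$ and $g$, smooth and periodic along $C$, with $gf=1$. Set
\[
\beta(x)=\Re\oint_Cg\,\d_\lambda f\,d\lambda,\qquad B_C=\frac{\langle\beta\rangle}{2\pi}.
\]
Another choice of $f$ changes the integral by an element of $2\pi\ii\Z$, so $\beta$ is well defined.

Let $\Pi=fg=(\mathcal M-e^{-2\pi\ii k})/(2\ii\sin2\pi k)$. A solution of the linear equation $du=(d\Pi)u$ that starts in the range of $\Pi$ stays in it. After one turn along $C$ it is multiplied by a number of modulus $e^{-\beta}$. This gives the smoothness and the bounds. For $C=\Gamma_n$, the functional $B_C$ is smooth and even near $\psi=0$ and vanishes at $0$, which gives \eqref{eq:small}.

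Along a smooth solution of the undamped equation we may take $f_t=Vf$ and $g_t=-gV$. Then $\d_t(g\,\d_\lambda f)=g(\d_\lambda V)f$. By first order perturbation theory, a variation $\dot U$ changes $k$ according to $\ii\dot k=\langle g\dot Uf\rangle$. Therefore \eqref{eq:key} and \eqref{eq:var} give
\[
\frac d{dt}B_C=\frac1{2\pi}\Re\oint_C\ii\,\big(4\lambda\,dk+2Dk\,d\lambda\big)=2P_C-DP_C .
\]
With damping we thus have $B_C'=2P_C-DP_C-\gamma DB_C$ and $P_C'=-\gamma DP_C$, and \eqref{eq:ident} follows. Its integrated form extends to $H^1$ solutions by approximation.
\end{proof}

A \emph{Whitham path} is a continuous map $\tau\mapsto\Delta_\tau$ from $[0,\infty)$ to $\D$, with $|\Delta_\tau|\le1$ on $\R$, that has the following property. For every $\tau_0$ and every loop $C$ on the curve of $\Delta_{\tau_0}$, the function $e^{2\tau}P_C(\Delta_\tau)$ is constant near $\tau_0$.

\begin{lem}\label{lem:nocoll}
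Along a Whitham path that starts at $\Delta[\psi_0]$ with $\psi_0\in\G$, all roots remain simple.
\end{lem}

\begin{proof}
Fix a compact interval of times and $K$ as in \eqref{eq:count}. For $|n|>K$ we have $P_{\Gamma_n}(\Delta_\tau)=e^{-2\tau}P_{\Gamma_n}(\Delta_0)\ne0$, so the roots in $D_n$ are simple.

Suppose that some roots in $\Omega_K$ collide for the first time at $\tau_*$, at a point $\lambda_*$. For $\tau<\tau_*$ the homology groups of the curves are identified by continuity, and this identification commutes with conjugation. Hence $e^{2\tau}P_C(\Delta_\tau)$ always belongs to the countable group $\Lambda=\{P_C(\Delta_0)\}$, and it is nonzero if $C\ne\bar C$.

Let $k_*\in\{0,\frac12\}$ be the value of $k$ over $\lambda_*$ at time $\tau_*$. For $\tau$ near $\tau_*$, the function $w=(k-k_*)^2$ is holomorphic in a small disc $O$ centered at $\lambda_*$, and its zeros are the roots in $O$. If $\lambda_*\notin\R$, we take $O$ disjoint from $\R$. Equip $O$ with the metric $|w|^{1/2}|d\lambda|$. As $\tau\uparrow\tau_*$, the distances between these roots tend to zero, while their distance to $\d O$ stays bounded below. So any two of them are joined by a shortest path in $O$. This path is unique, since $O$ is simply connected \cite[Theorem 14.2.1]{Strebel}. It consists of finitely many arcs between roots, on each of which $w^{1/2}d\lambda$ has constant argument.

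Follow two of the colliding roots, chosen conjugate to each other if $\lambda_*\in\R$. Let $\ell(\tau)$ be the integral of $|\Im(w^{1/2}d\lambda)|$ over the shortest path between them. By uniqueness, this path depends continuously on $\tau$. The dependence is continuous in $C^1$ away from the roots, and the parts near the roots are uniformly short. Thus $\ell$ is continuous.

The preimage in $\Sigma$ of each arc is a cycle $C$, and the arc contributes $\frac\pi2|P_C|$ to $\ell$. So $e^{2\tau}\ell(\tau)$ takes values in the countable set $\frac\pi2\Lambda$ and must be constant. Since $\ell(\tau)\to0$ as $\tau\uparrow\tau_*$, we obtain $\ell=0$.

This is impossible. If $\lambda_*\notin\R$, let $C$ be the cycle over one of the arcs. Join an endpoint of that arc to a root outside $O$ and its mirror image. The cycle over the joining path has odd intersection number with $C$ and even intersection number with $\bar C$. Hence $C\ne\bar C$ and $P_C\ne0$. If $\lambda_*\in\R$, the shortest path is symmetric, so it crosses $\R$ vertically. Simple roots are not real and $|\Delta_\tau|\le1$ on $\R$, so $w>0$ at the crossing point. In both cases $\ell>0$.
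\end{proof}

\begin{lem}\label{lem:unique}
If $\psi_0\in\G$, at most one Whitham path starts at $\Delta[\psi_0]$.
\end{lem}

\begin{proof}
Suppose that two paths agree up to time $\tau_0$ and differ at times $\tau_j\downarrow\tau_0$. Their common value $\Delta$ at $\tau_0$ has simple roots by Lemma \ref{lem:nocoll}. Let $\delta_j\in PW$ be their difference at $\tau_j$, normalized so that $\|\delta_j\|=1$. We may assume that $\delta_j$ converges weakly, hence locally uniformly, to some $\delta\in PW$.

Let $C$ be a loop on the curve $\Sigma$ of $\Delta$. For large $j$, the two paths have the same value of $P_C$ at $\tau_j$. Integrating \eqref{eq:var} along the segment between them, we get
\begin{equation}\label{eq:mean}
\Im\oint_C\delta_jq_j\,d\lambda=0,
\end{equation}
where $q_j$ is the average of $1/\sin2\pi k$ over that segment.

Letting $j\to\infty$, we see that $u=\Im\int\delta\,d\lambda/\sin2\pi k$ is a single-valued harmonic function on $\Sigma$. We normalize it to be odd under $k\mapsto-k$. Then $|u|$ is a continuous subharmonic function of $\lambda\in\C$ that vanishes at the roots. It is constant on $\R$, because $\delta$ and $k$ are real there. Outside the discs $D_n$ we have $\delta/\sin2\pi k\to0$ as $|\lambda|\to\infty$. With the maximum principle in the discs, this gives $|u|=o(|\lambda|)$. By the Phragm\'en--Lindel\"of principle in the two half-planes, $|u|$ is bounded. It is therefore constant, hence zero, and so $\delta=0$.

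On the other hand, let $\eta>0$. If $K$ is large enough, then for all $j$ and all $|n|>K$ the identity \eqref{eq:mean} holds with $C=\Gamma_n$, and $|q_j-1/\sin2\pi\lambda|\le\eta$ on $\Gamma_n$. The residue theorem gives $|\delta_j(-n/2)|\le\eta\sup_{D_n}|\delta_j|$ for these $n$. By \eqref{eq:PP},
\[
1\le\frac12\sum_{|n|\le K}|\delta_j(n/2)|^2+C\eta^2 .
\]
The sum tends to zero as $j\to\infty$, which is a contradiction for small $\eta$.
\end{proof}

\begin{theorem}\label{thm:adiabatic}
Let $\psi_0\in\G$. There is a unique Whitham path with $\Delta_0=\Delta[\psi_0]$. There are also positive numbers $I_n=I_n(\psi_0)$, $n\in\Z$, linearly independent over $\mathbb Q$, with the following properties.

Let $\psi$ solve \eqref{eq:gen}, with either damping law, and with data $\psi_0^\eps\to\psi_0$ in $H^1$. Then the limits $N_n=\lim_{t\to\infty}e^{2\tau}|\hat\psi(t,n)|^2$ exist, and as $\eps\to0$,
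\[
\sup_{t\ge0}\|\Delta[\psi(t)]-\Delta_{\tau(t)}\|\to0,\qquad\sum_n|N_n-I_n|\to0 .
\]
If $\psi_0^\eps=\psi_0$, then $|N_n-I_n|\le C(\psi_0,n)\eps$. Finally, $I_n=P_{\Gamma_n}(\Delta_0)$ for $|n|>K$, where $K$ depends only on an upper bound for $\|\psi_0\|_{H^1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:apriori}, $\Delta[\psi(t)]$ stays in a fixed compact subset of $\D$. On that set, locally uniform convergence is equivalent to convergence in norm. The derivative of $\Delta[\psi]$ with respect to $\tau$ is $-D\Delta$, which is bounded locally uniformly in $\lambda$. So the Arzel\`a--Ascoli theorem applies in the variable $\tau$ as $\eps\to0$.

We have $\gamma\le\eps$, $|\gamma'|\le2\gamma^2$ and $\gamma^2dt\le\eps\,d\tau$. By \eqref{eq:ident}, the quantity $e^{2\tau}P_C$ changes by $O(\eps)$ on any bounded interval of slow time on which Proposition \ref{prop:berry} applies. Hence every limit is a Whitham path, and by Lemma \ref{lem:unique} the whole family converges. The convergence is uniform on $[0,\infty)$ because of \eqref{eq:apriori}.

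Choose $T$ so large that, by \eqref{eq:apriori}, all the loops $\Gamma_n$ are defined for $\tau\ge T$. For $C=\Gamma_n$ and $\tau\ge T$, the right-hand side of \eqref{eq:ident} is $O(\eps^2e^{-2\eps t})$ for the constant law, by \eqref{eq:small}. For the integrable law it is $O(\gamma^2)$. In both cases its integral is $O(\eps)$, and $e^{2\tau}\gamma B_C=O(\gamma)$. In view of \eqref{eq:quad}, the limit $N_n$ exists for the integrable law too, and for both laws
\[
N_n=e^{2T}P_{\Gamma_n}\big|_{\tau=T}+O(\eps).
\]
Thus $N_n\to I_n:=e^{2T}P_{\Gamma_n}(\Delta_T)$. The convergence holds in $\ell^1$ because $\sum n^2N_n\le C$.

By Lemma \ref{lem:nocoll}, we can transport $\Gamma_n$ from time $T$ back to a class $C_n$ at time $0$, and $I_n=P_{C_n}(\Delta_0)$. The classes $C_n$ are linearly independent and $\bar C_n=-C_n$. Since $\psi_0\in\G$, the $I_n$ are linearly independent over $\mathbb Q$. In particular they are nonzero, hence positive. If $K$ is as in \eqref{eq:count} for the compact set above, then $C_n=\Gamma_n$ for $|n|>K$.

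For the rate, divide $[0,T]$ into finitely many intervals, on each of which the transported class is represented by a loop with a fixed projection. For small $\eps$, the same loops can be used for $\Delta[\psi(t)]$, and consecutive loops are homologous at the division points. Each interval contributes an error $O(\eps)$.
\end{proof}

By the compactness of the embedding $H^1\subset L^\infty$, the theorem implies that $\psi(t)$ stays $o(1)$-close in $L^\infty$ to the isospectral set $\{u:\Delta[u]=\Delta_{\tau(t)}\}$ on bounded intervals of slow time. These sets play the role of the modulated cnoidal waves of \cite{AS}.

\section{The integrable damping law and its conserved quantities}\label{sec:exact}

In this section $\psi$ is a smooth solution for the integrable law. We shift time so that the solution starts at $t_0=1/(2\eps)$. Then $\gamma=1/(2t)$, $t|\hat\psi(t,n)|^2\to t_0N_n$, and $\nu=2tM[\psi(t)]$ is constant. For a parameter $\xi$ with $\Im\xi\ge0$ we set
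\[
\lambda=\frac{\xi-x}{4t},\qquad\theta=2t\lambda^2,\qquad z=e^{\ii\xi},\qquad L=2\pi t_0 .
\]
We have $\theta_x=-\lambda$, $\theta_t=-2\lambda^2$ and $\lambda_t=4\lambda\lambda_x$. By \eqref{eq:key}, the dependence of $\lambda$ on $(x,t)$ adds the term $-2\lambda_xQ=Q/(2t)$ to $U_t-V_x+[U,V]$. This is exactly the damping term. Hence the system
\begin{equation}\label{eq:lax}
\phi_x=U\phi,\qquad\phi_t=V\phi,\qquad x\in\R,\ t\ge t_0,
\end{equation}
is compatible. We write $\phi=(\phi^{(1)},\phi^{(2)})^T$, and $e_1,e_2$ for the standard basis of $\C^2$.

\begin{lem}\label{lem:jost}
System \eqref{eq:lax} has solutions $\phi_\pm(x,t,\xi)$, continuous for $\Im\xi\ge0$ and holomorphic for $\Im\xi>0$, such that
\[
e^{-\ii\theta}(\xi-x)^{-\ii\nu}\phi_-\to e_1\quad(x\to-\infty),\qquad e^{\ii\theta}(x-\xi)^{\ii\nu}\phi_+\to e_2\quad(x\to+\infty).
\]
They are invariant under $(x,\xi)\mapsto(x+2\pi,\xi+2\pi)$. The norm $|e^{-\ii\theta}\phi_-|$ is nonincreasing in $x$, the norm $|e^{\ii\theta}\phi_+|$ is nondecreasing, and both are at most $1$.
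\end{lem}

\begin{proof}
For large $|\lambda|$ substitute
\[
\phi=\begin{pmatrix}1&\frac{\psi}{2\ii\lambda}+\frac{\psi_x}{4\lambda^2}\\[2pt] \frac{\bar\psi}{2\ii\lambda}-\frac{\bar\psi_x}{4\lambda^2}&1\end{pmatrix}\exp\Big(\frac{\d_x^{-1}(|\psi|^2-M)}{2\ii\lambda}\sigma_3\Big)\tilde\phi .
\]
A direct computation gives, locally uniformly in $t$,
\[
\tilde\phi_x=\Big(-\ii\Big(\lambda+\frac M{2\lambda}\Big)\sigma_3+O(\lambda^{-2})\Big)\tilde\phi,\qquad\tilde\phi_t=\big(-2\ii\lambda^2\sigma_3+O(\lambda^{-1})\big)\tilde\phi .
\]
The first error is integrable in $x$. For each $t$, the usual Volterra equations therefore give unique solutions of the $x$-equation with the stated asymptotics and regularity. The invariance follows from uniqueness.

The second error tends to zero as $|x|\to\infty$. So for real $\xi$, the $t$-equation preserves the asymptotics, and $\phi_\pm$ solve it. This extends to $\Im\xi>0$ by analyticity. Finally, $Q$ is skew-Hermitian, so $w=e^{\ii\theta}\phi_+$ satisfies
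\begin{equation}\label{eq:mono}
\d_x|w|^2=4(\Im\lambda)|w^{(1)}|^2\ge0 ,
\end{equation}
and $|w|\to1$ as $x\to+\infty$. The argument for $\phi_-$ is the same.
\end{proof}

The Wronskian $a=\det(\phi_-,\phi_+)$ does not depend on $x$ or $t$. It is $2\pi$-periodic in $\xi$ and $|a|\le1$. We regard it as a holomorphic function on the unit disc,
\[
a(z)=\sum_{m\ge0}\alpha_mz^m,\qquad|\alpha_m|\le1 .
\]

We now describe $\phi_\pm$ at $t=\infty$. Given $F\in\ell^1(\Z)$ and an integer $K$, define for $|z|=1$
\begin{gather*}
T_n=\frac1{\sqrt{1+|F_n|^2}}\begin{pmatrix}1&F_nz^n\\-\bar F_nz^{-n}&1\end{pmatrix},\\
\begin{pmatrix}a_-\\z^{-K}b_-\end{pmatrix}=T_KT_{K-1}\cdots e_1,\qquad\begin{pmatrix}z^{K+1}b_+\\a_+\end{pmatrix}=T_{K+1}^{-1}T_{K+2}^{-1}\cdots e_2 .
\end{gather*}
The matrices $T_n$ are unitary, and only nonnegative powers of $z$ occur in $a_\pm$ and $b_\pm$. So these four functions are holomorphic and bounded by $1$ in the unit disc.

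\begin{prop}\label{prop:limit}
Fix $K$. There exist $F\in\ell^1(\Z)$ with
\begin{equation}\label{eq:F}
1+|F_n|^2=e^{2LN_n},
\end{equation}
constants $c_\pm$ of modulus one, and a sequence of times $t\to\infty$ along which, at $x=(2K+1)t$,
\[
e^{-\ii\theta\sigma_3}\phi_-\to c_-\begin{pmatrix}a_-\\z^{-K}b_-\end{pmatrix},\qquad e^{-\ii\theta\sigma_3}\phi_+\to c_+\begin{pmatrix}z^{K+1}b_+\\a_+\end{pmatrix},
\]
locally uniformly for $\Im\xi>0$.
\end{prop}

The proof is in the Appendix. The factor $T_n$ comes from the resonance of the $n$-th Fourier mode at $\lambda=-n/2$. From now on we divide $\phi_\pm$ by $c_\pm$.

Taking determinants, we find that $a=a_-a_+-zb_-b_+$ is the upper left entry of the product $\cdots T_1T_0T_{-1}\cdots$. Expanding this product gives
\begin{equation}\label{eq:alpha}
\alpha_0=e^{-L\sum_nN_n},\qquad\frac{\alpha_m}{\alpha_0}=\sum_{\mathcal E_m}\ \prod_i\big(-\bar F_{n_{2i-1}}F_{n_{2i}}\big).
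\end{equation}
Here $\mathcal E_m$ is the family of sets $\{n_1<n_2<\dots<n_{2l}\}\subset\Z$, with $l$ arbitrary, such that $\sum_i(n_{2i}-n_{2i-1})=m$.

The second conserved quantity is the polar part, at the zeros of $a$, of the first of the two functions
\begin{equation}\label{eq:h}
h(x,t,\xi)=\frac{\phi_-^{(2)}}{a\,\phi_+^{(2)}},\qquad h_\infty(z)=\frac{z^{-K}b_-}{a\,a_+}.
\end{equation}

\begin{lem}\label{lem:polar}
The function $h(0,t_0,\xi)-h_\infty(e^{\ii\xi})$ is holomorphic at every point of the upper half-plane where $\phi_+^{(2)}(0,t_0,\xi)\ne0$ and $a_+\ne0$. Moreover,
\begin{equation}\label{eq:diff}
h(0,t_0,\xi+2\pi)-h(0,t_0,\xi)=\int_{-2\pi}^0\frac{\bar\psi(t_0,x)}{\phi_+^{(2)}(x,t_0,\xi)^2}\,dx
\end{equation}
wherever the denominator does not vanish on $[-2\pi,0]$.
\end{lem}

\begin{proof}
The solution $\chi=\phi_-/a-h(0,t_0,\xi)\phi_+$ of \eqref{eq:lax} equals $e_1/\phi_+^{(2)}$ at $(x,t)=(0,t_0)$. So it is holomorphic in $\xi$, for all $(x,t)$, wherever $\phi_+^{(2)}(0,t_0,\xi)\neq0$. We have
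\[
h(x,t,\xi)-h(0,t_0,\xi)=\chi^{(2)}(x,t,\xi)/\phi_+^{(2)}(x,t,\xi).
\]
Take $x$ and $t$ as in Proposition \ref{prop:limit}. Near a point where $a_+\ne0$, the last denominator is nonzero for large $t$, and $a\,h(x,t,\cdot)\to a\,h_\infty$ uniformly. Divisibility by $a$ is preserved under uniform limits, which proves the first claim.

For \eqref{eq:diff}, note that $h(0,t_0,\xi+2\pi)=h(-2\pi,t_0,\xi)$ and $\d_xh=-\bar\psi/(\phi_+^{(2)})^2$.
\end{proof}

The next two lemmas extract information on the sequence $(N_n)$ without any knowledge of the phases of the $F_n$. The first uses rational independence to exclude cancellations in \eqref{eq:alpha}.

\begin{lem}\label{lem:nocancel}
Consider a family of sequences $F$ satisfying \eqref{eq:F}, with $L\to\infty$, $\sum n^2N_n\le C$ and $N_n\to I_n$. Assume that the $I_n$ are positive and linearly independent over $\mathbb Q$. Then, for every set $J$ of $2m$ consecutive integers,
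\[
\liminf L^{-1}\log|\alpha_m/\alpha_0|\ge\sum_{n\in J}I_n .
\]
\end{lem}

\begin{proof}
Call the sum of the $I_n$ over a set its weight, and let $w_m$ be the supremum of the weights on $\mathcal E_m$. Note that $J\in\mathcal E_m$ and that $L^{-1}\log|F_n|\to I_n$. It suffices to prove the following by induction on $m$: the supremum is attained, and the corresponding term in \eqref{eq:alpha} is exponentially larger than the sum of the moduli of all the others.

This is trivial for $m=0$. Let $m\geq1$. Adding a distant pair of neighbors to the optimal set in $\mathcal E_{m-1}$ shows that $w_m>w_{m-1}$.

Let $r$ be large. A set in $\mathcal E_m$ that is not contained in $[-r-m,r+m]$ has a pair $(n_{2i-1},n_{2i})$ outside $[-r,r]$. Deleting this pair leaves a set in $\mathcal E_{m'}$ with $m'<m$. We have $\sum_{|n|>r}I_n\le C/r^2$ and $\sum_{|n|>r}|F_n|^2\le e^{2CL/r^2}$. So these sets have weight at most $w_{m-1}+C/r^2$. By the Cauchy--Schwarz inequality and the induction hypothesis, the moduli of their terms add up to at most $e^{L(w_{m-1}+2C/r^2+o(1))}$.

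Fix $r$ with $w_{m-1}+2C/r^2<w_m$. The remaining sets are finite in number and have distinct weights. This completes the induction.
\end{proof}

\begin{lem}\label{lem:schur}
Write $b_-/a_-=\sum_{m\le K}r_mz^{K-m}$ near $z=0$, and put $r_m=0$ for $m>K$. For $n\le K$, the matrix $\mathcal H=(r_{n+i+j})_{0\le i,j\le K-n}$ satisfies
\[
\det(1+\mathcal H^*\mathcal H)=\prod_{m=n}^K(1+|F_m|^2)^{m-n+1}.
\]
\end{lem}

\begin{proof}
Write $\rho_K=b_-/a_-$. The definition of $T_K$ gives $\rho_K=(z\rho_{K-1}-\bar F_K)/(1+F_Kz\rho_{K-1})$. Let $\mathcal N$ be the nilpotent shift matrix of size $d=K-n+1$, and set $X=\rho_K(\mathcal N)$ and $Y=\mathcal N\rho_{K-1}(\mathcal N)$. Then $\mathcal H$ is $X$ with its rows reversed, and
\[
(1+F_KY)^*(1+X^*X)(1+F_KY)=(1+|F_K|^2)(1+Y^*Y).
\]
Here $\det(1+F_KY)=1$, while $\det(1+Y^*Y)$ is the determinant of size $d-1$ associated with $\rho_{K-1}$. The claim follows by induction on $d$.
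\end{proof}

\section{Bounds near the plane wave and the semicircle law}\label{sec:semi}

Fix $A>0$ and a sequence $\psi_0^j\in\G$ that converges to $A$ in $H^1$. Since $\sum n^2I_n(\psi_0^j)\le C$, we may assume that $I(\psi_0^j)$ converges in $\ell^1$ to a nonnegative sequence $X$ with $\sum X_n=A^2$. Our goal is to show that $X=S(A)$.

Fix an integer $K\ge2A$ for which the last statement of Theorem \ref{thm:adiabatic} applies to all the $\psi_0^j$. For the constant potential $A$ we have $k=\sqrt{\lambda^2+A^2}$, which is holomorphic in $D_n$ for $n\ne0$. Hence
\begin{equation}\label{eq:supp}
X_n=P_{\Gamma_n}(\Delta[A])=0\qquad\text{for }|n|>K .
\end{equation}

For each $j$, apply Theorem \ref{thm:adiabatic} and Lemma \ref{lem:nocancel} to the integrable law, with smooth data that tend to $\psi_0^j$. Choosing $\eps=\eps_j$ small enough, we obtain a sequence of smooth solutions as in Section \ref{sec:exact} such that
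\begin{gather}
L\to\infty,\qquad\psi(t_0)\to A\ \text{ in }H^1,\qquad(N_n)\to X\ \text{ in }\ell^1,\label{eq:seq}\\
\liminf L^{-1}\log|\alpha_m|\ge\sum_{n\in J}X_n-A^2 .\label{eq:lower}
\end{gather}
The last inequality holds for every $m\ge1$ and every set $J$ of $2m$ consecutive integers. We arrange that the same is true for the reflected solutions $\psi(t,-x)$, with $X_{-n}$ in place of $X_n$. We drop the index $j$, and $o(1)$ refers to $j\to\infty$.

In this section $k(\lambda)=\sqrt{\lambda^2+A^2}$ denotes the branch in the upper half-plane cut along $[0,\ii A]$ with $k\sim\lambda$ at infinity. For $y=\Im\lambda>0$, define
\[
W(\lambda)=\frac2\pi\int_{|\Re\lambda|}^\infty\big(y-\Im k(u+\ii y)\big)\,du .
\]

\begin{lem}\label{lem:wkb}
Let $t=t_0$. Uniformly for $(x,\xi)$ such that $\lambda$ lies in a compact subset of $\{\Re\lambda<0,\ \Im\lambda>0\}$, we have
\[
|e^{\ii\theta}\phi_+|=e^{-L(W(\lambda)+o(1))},\qquad|\phi_+^{(1)}|\le(1+o(1))|\phi_+^{(2)}| .
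\]
Similarly, $|e^{-\ii\theta}\phi_-|=e^{-L(W(\lambda)+o(1))}$ on compact subsets of $\{\Re\lambda>0,\ \Im\lambda>0\}$. The integrand in $W$ is nonnegative.
\end{lem}

\begin{proof}
The ratio $\mu=\phi_+^{(1)}/\phi_+^{(2)}$ solves $\mu_x=-2\ii\lambda\mu+\psi+\bar\psi\mu^2$ and tends to zero as $x\to+\infty$. For constant $\lambda$ and $\psi=A$, the equation $\phi_x=U\phi$ has the solution $e^{\ii kx}(\mu_*,1)^T$, where $\mu_*=\ii(\lambda-k)/A=O(1/|\lambda|)$. The computation \eqref{eq:mono}, applied to $e^{-\ii\lambda x}$ times this solution, gives
\begin{equation}\label{eq:mustar}
\frac{2y|\mu_*|^2}{1+|\mu_*|^2}=y-\Im k .
\end{equation}
In particular the integrand in $W$ is nonnegative, and $|\mu_*|\le1$ because $\Im k\ge0$.

As $x$ increases, $\lambda$ moves to the left along a horizontal half-line. On these half-lines $\Im k\ge c>0$, and $|\lambda|$ increases. The function $\zeta=\mu-\mu_*(\lambda)-(\psi-A)/(2\ii\lambda)$ satisfies, as long as $|\zeta|\le1$,
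\[
\zeta_x=-2\ii k\zeta+O(|\zeta|^2)+O\Big(\frac{|\psi-A|+|\psi_x|+1/t_0}{|\lambda|}\Big).
\]
Since $\Re(-2\ii k)\ge2c$, the linear part is exponentially contracting as $x$ decreases. We integrate from $+\infty$ and use a continuity argument to obtain
\[
|\zeta|\le C\big(\|\psi(t_0)-A\|_{H^1}+1/t_0\big)/|\lambda| .
\]
Thus $\mu=\mu_*+o(1)/|\lambda|$. By \eqref{eq:mono},
\[
\log|e^{\ii\theta}\phi_+|=-4t_0\int_{-\infty}^{\Re\lambda}\frac{2y|\mu|^2}{1+|\mu|^2}\,du .
\]
Now use \eqref{eq:mustar}, the relation $4t_0=2L/\pi$, and the fact that $\Im k(u+\ii y)$ is even in $u$. The proof for $\phi_-$ is symmetric.
\end{proof}

Cauchy's theorem for $k-\lambda$ on the half-strip $\{\Re\lambda>0,\ 0<\Im\lambda<y\}$ gives
\begin{equation}\label{eq:W}
W(u+\ii y)\le W(\ii y)=\frac2\pi\int_0^y\sqrt{(A^2-s^2)_+}\,ds\le\min\Big(\frac{A^2}2,\frac{2Ay}\pi\Big).
\end{equation}
The semicircle enters through the Legendre transform of this function. For $m\ge0$, set
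\begin{equation}\label{eq:R}
R_m=\sup_{y>0}\Big(2W(\ii y)-\frac{2my}\pi\Big)=\frac1\pi\int_m^\infty\sqrt{(4A^2-p^2)_+}\,dp .
\end{equation}
Both expressions equal $2/\pi$ times the area of $\{p>m,\ y>0,\ p^2/4+y^2<A^2\}$. The sequence $R_m$ is nonincreasing and convex, $R_0=A^2$, and $R_m=0$ for $m\ge K$.

We shall use repeatedly that, at time $t_0$ and for $\lambda=u+\ii y$,
\[
|z|=e^{-2Ly/\pi},\qquad|e^{\ii\theta}|=e^{-2Luy/\pi}.
\]
Let $Z_n^\pm=\sum_{m\ge n}X_{\pm m}$ be the tails of $X$. We first bound them from below.

\begin{prop}\label{prop:lower}
For every $m\ge1$, we have $Z_{m+1}^++Z_m^-\ge R_m$ and $Z_m^++Z_{m+1}^-\ge R_m$.
\end{prop}

\begin{proof}
Let $\Im\xi=4t_0y$ with $y>0$. At $t=t_0$ and $x=\Re\xi$ we have $|a|\le|e^{-\ii\theta}\phi_-|\,|e^{\ii\theta}\phi_+|$. By the monotonicity in Lemma \ref{lem:jost}, the two factors are bounded by their values at $\lambda=\eta+\ii y$ and $\lambda=-\eta+\ii y$, respectively, for any $\eta>0$. We apply Lemma \ref{lem:wkb} and let $\eta\to0$. This gives $|a|\le e^{-L(2W(\ii y)+o(1))}$ on the circle $|z|=e^{-2Ly/\pi}$.

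Cauchy's estimate and \eqref{eq:R} now imply $\limsup L^{-1}\log|\alpha_m|\le-R_m$. We compare this with \eqref{eq:lower} for $J=[-m+1,m]$ and for $J=[-m,m-1]$.
\end{proof}

The opposite bound comes from the Laurent expansion $h_\infty=\sum_{m\le K}h_mz^{-m}$ at $z=0$.

\begin{lem}\label{lem:hm}
Along a subsequence, $|h_m|\le e^{L(R_m+o(1))}$ for $1\le m\le K$.
\end{lem}

\begin{proof}
We begin with lower bounds for the denominators in \eqref{eq:h}. Let $y_1=\pi A^2$ and $0<\eta<y_1$. The constants $C$ below depend only on $A$ and $K$.

Since $\alpha_0=e^{-L(A^2+o(1))}$ and $|\alpha_m|\le1$, we have $|a|\ge\alpha_0/2$ on the disc $|z|\le e^{-2Ly_1/\pi}=e^{-2LA^2}$.

Pass to a subsequence along which $L^{-1}\log|\alpha_m|$ has a limit $l_m\in[-\infty,0]$ for each $m\le K+1$. By \eqref{eq:supp} and \eqref{eq:lower}, $l_{K+1}=0$. Choose $y_0\in(0,\eta)$ such that $l_m-2my_0/\pi$ has a unique maximum over $0\le m\le K+1$. On the circle $|z|=e^{-2Ly_0/\pi}$, the terms of $a$ with $m>K+1$ are exponentially smaller than the term with $m=K+1$. So a single term dominates, and $|a|\ge e^{-L(C\eta+o(1))}$ on this circle.

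Finally, $a_+(0)=e^{-L\sum_{n>K}N_n}=e^{-o(L)}$ by \eqref{eq:supp} and \eqref{eq:seq}. Since $|a_+|\le1$, we get $|a_+|\ge e^{-o(L)}$ for $|z|\le e^{-2Ly_0/\pi}$.

Consider the rectangle
\[
-4t_0\eta\le\Re\xi\le-4t_0\eta+2\pi,\qquad4t_0y_0\le\Im\xi\le4t_0y_1 ,
\]
and write $\Im\xi=4t_0y$. For $\xi$ in this rectangle, $|x|\le2\pi$ and $t=t_0$, Lemmas \ref{lem:jost} and \ref{lem:wkb} and \eqref{eq:W} give
\begin{equation}\label{eq:rect}
|\phi_-|\le e^{L(C\eta+o(1))},\qquad1/|\phi_+^{(2)}|\le e^{L(W(\ii y)+C\eta+o(1))}.
\end{equation}
Write $h=h(0,t_0,\cdot)$. By Lemma \ref{lem:polar}, the integral of $(h-h_\infty)z^m\,d\xi$ over the boundary of the rectangle vanishes. The integral of $h_\infty z^m$ over the top side is $\pm2\pi h_m$, because $a$ and $a_+$ have no zeros on or above that side. We estimate the other contributions.

On the top side, \eqref{eq:rect} and \eqref{eq:W} give, for $m\geq1$,
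\[
|hz^m|\le e^{L(A^2+A^2/2-2mA^2+C\eta+o(1))}\le e^{L(C\eta+o(1))}.
\]
On the bottom side, both $|h|$ and $|h_\infty|$ are at most $e^{L(C\eta+o(1))}$.

On the two vertical sides, the contributions of $h_\infty$ cancel by periodicity, and those of $h$ combine into the difference \eqref{eq:diff}. By \eqref{eq:rect} and \eqref{eq:R}, the resulting integrand is at most
\[
e^{L(2W(\ii y)-2my/\pi+C\eta+o(1))}\le e^{L(R_m+C\eta+o(1))}.
\]
These sides have length $O(L)$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:upper}
For every $n\ge1$ and both signs, $\sum_{m\ge n}Z_m^\pm\le R_n+R_{n+2}+R_{n+4}+\cdots$.
\end{prop}

\begin{proof}
By reflection it suffices to treat $Z^+$, and by \eqref{eq:supp} we may assume that $n\le K$. Let $H=z^Kh_\infty$. From \eqref{eq:h} and $a=a_-a_+-zb_-b_+$ we obtain
\begin{equation}\label{eq:rhoH}
\frac{b_-}{a_-}=\frac{a_+^2H}{1+za_+b_+H}.
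\end{equation}

Consider the power series, depending on $L$, whose $i$-th coefficient is at most $e^{L(R_{K-i}+o(1))}$ in modulus for $0\le i<K$. The sequence $i\mapsto R_{K-i}$ is convex and vanishes at $i=0$, so it is superadditive. This class of series is therefore closed under sums and products. It contains $z$, $a_+$ and $b_+$, and it contains $H$ by Lemma \ref{lem:hm}. Modulo $z^K$, the right-hand side of \eqref{eq:rhoH} is a polynomial in these four series. Hence, in the notation of Lemma \ref{lem:schur},
\[
|r_m|\le e^{L(R_m+o(1))}\qquad\text{for all }m\ge1 .
\]

By convexity, $R_{n+i+j}\le\frac12(R_{n+2i}+R_{n+2j})$. So every minor of $\mathcal H$ has modulus at most $\exp\big(L(\sum_{i\ge0}R_{n+2i}+o(1))\big)$. Now $\det(1+\mathcal H^*\mathcal H)$ is the sum of the squared moduli of all minors of $\mathcal H$, including the empty one. By Lemma \ref{lem:schur} and \eqref{eq:F},
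\[
\sum_{m=n}^K(m-n+1)X_m\le\sum_{i\ge0}R_{n+2i}.
\]
The left-hand side equals $\sum_{m\ge n}Z_m^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is contained in Theorem \ref{thm:adiabatic}. By \eqref{eq:apriori}, the convergence in \eqref{eq:N} holds in $\ell^1$. So for part (ii) it remains to identify the subsequential limit $X$.

Fix $n\ge1$ and add the two inequalities of Proposition \ref{prop:lower} over $m=n,n+2,n+4,\dots$. This gives
\[
\sum_{m\ge n}(Z_m^++Z_m^-)\ge2(R_n+R_{n+2}+\cdots).
\]
Proposition \ref{prop:upper} gives the reverse inequality. Hence all the inequalities that we added are equalities:
\[
Z_{m+1}^++Z_m^-=Z_m^++Z_{m+1}^-=R_m\qquad\text{for all }m\ge1 .
\]
Since $Z_m^\pm=0$ for $m>K$, descending induction gives $Z_m^+=Z_m^-$ for $m\geq1$. So $X$ is even. Subtracting consecutive equalities, we find
\[
X_m+X_{m+1}=R_m-R_{m+1}\qquad\text{for }m\ge1 .
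\]
This also holds for $m=0$, because $X_0+X_1=A^2-Z_2^+-Z_1^-=R_0-R_1$. By \eqref{eq:R} and evenness, $X$ is a finitely supported solution of \eqref{eq:S}. Thus $X=S(A)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Fix an open ball $\|u\|_{H^1}<R$ and a large $K$. By \eqref{eq:asym}, the count \eqref{eq:count} holds for the matrices $sQ$ associated with $u$, for all $s\in\C$ with $\|su\|_{H^1}<R$. Let $d$ be the discriminant of the monic polynomial whose zeros are the roots in $\Omega_K$. It is real analytic in $u$ and holomorphic in $s$.

Call $u$ \emph{good} if the numbers $|\hat u(n)|^2$, $|n|\le K$, are linearly independent over $\mathbb Q$. Good potentials are dense. By \eqref{eq:quad}, for small complex $s$,
\begin{equation}\label{eq:ray}
\oint_{\Gamma_n}\lambda\,dk=-\ii\pi s^2|\hat u(n)|^2+O(s^4).
\end{equation}
For good $u$ and small $s\ne0$ these integrals are nonzero for $|n|\le K$, so $d\ne0$. Thus $d$ does not vanish identically in the ball, nor as a function of $s$ when $u$ is good.

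Cover the set $\{d\ne0\}$ by countably many balls on which the homology of the part of $\Sigma$ over $\Omega_K$ is trivialized. We claim that on each such ball, the real analytic function $\oint_C\lambda\,dk$ is not identically zero if $C\ne0$.

Suppose that it is, and pick a good $u$ in the ball. Continue $C$ from $s=1$ to a small punctured disc around $s=0$, avoiding the zeros of $d$. The integral remains identically zero. When $s$ turns once around $0$, the two roots in $D_n$ make $d_n\ge1$ half turns around each other. By the Picard--Lefschetz formula, $C$ changes by $\pm\sum_{|n|\le K}d_n(C\cdot\Gamma_n)\Gamma_n$. The integral over this class must vanish too. So \eqref{eq:ray} and the goodness of $u$ give $C\cdot\Gamma_n=0$ for all $|n|\le K$.

The homology has a basis consisting of the $\Gamma_n$, $|n|\le K$, and of $2K$ cycles joining neighboring discs. The vanishing of these intersection numbers means that $C$ is a combination of the $\Gamma_n$. By \eqref{eq:ray} again, $C=0$. This proves the claim.

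Letting $R$ and $K$ vary, we see that the complement of $\G$ lies in a countable union of zero sets of nontrivial real analytic functions on balls. Each such zero set is nowhere dense. At each of its points, some partial derivative of finite order in the Fourier coordinates is nonzero. So it lies in a countable union of sets $\{G=0,\ \d_iG\ne0\}$, with $G$ analytic and $\d_i$ a coordinate derivative. Such a set meets every line in the $i$-th direction in a countable set. By Fubini's theorem, it is a null set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The solution is fixed, and the constants may depend on it. First let $\xi$ be real. For a scalar $p$, write $[p]=\left(\begin{smallmatrix}0&p\\-\bar p&0\end{smallmatrix}\right)$. In the variable $s=(x-\xi)/\sqrt t$, the function $w=e^{-\ii\theta\sigma_3}\phi$ solves
\[
w_s=[p]w,\qquad p(s)=\sum_n\beta_nz^ne^{-\ii(s-s_n)^2/4},\qquad s_n=2n\sqrt t,
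\]
where $\beta_n=\sqrt t\,e^{\ii n^2t}\hat\psi(t,n)$. We have $|\beta_n|^2\to t_0N_n$, and $\sum(1+n^2)|\beta_n|^2\le C$ by \eqref{eq:apriori}. In particular $p$ is bounded. The point $x=(2K+1)t$ corresponds to $s=(2K+1)\sqrt t+o(1)$, halfway between $s_K$ and $s_{K+1}$. The normalizations in Lemma \ref{lem:jost}, written in terms of $s$, do not depend on $z$.

Fix large numbers $r$ and $n_0$, and call the intervals $|s-s_n|\le r$ with $|n|\le n_0$ the \emph{zones}. We call an error \emph{negligible} if it tends to zero when $t\to\infty$, then $r\to\infty$, and then $n_0\to\infty$.

\emph{Inside the zones.} In the $n$-th zone, the sum of the other modes has a primitive of size $O(t^{-1/2})$. So the propagator is, up to $o(1)$, that of the single mode $\beta_nz^ne^{-\ii s^2/4}$ on $[-r,r]$. The latter belongs to $SU(2)$ and depends on $z$ only through conjugation by $z^{n\sigma_3/2}$. By the Landau--Zener formula \cite{Zener}, the modulus of its diagonal entries tends to $e^{-2\pi|\beta_n|^2}$ as $r\to\infty$. Thus, up to a negligible error, the propagator is a diagonal unitary matrix independent of $z$ times a matrix $T_n$ with $1+|F_n|^2=e^{4\pi t_0N_n}$. This is \eqref{eq:F}, and it implies $F\in\ell^1$.

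\emph{Outside the zones.} Let $g(s)e^{-\ii s^2/4}$ be the primitive of $e^{-\ii s^2/4}$ on $\R\setminus\{0\}$ that vanishes at both $\pm\infty$. The function $g$ has bounded variation, and $g(s)=2\ii/s+O(|s|^{-3})$ at infinity. Put
\[
q(s)=\sum_n\beta_nz^ng(s-s_n)e^{-\ii(s-s_n)^2/4},\qquad w=(1+[q])\tilde w .
\]
At $s_n$, the function $\tilde w$ jumps by a factor $1+O(|\beta_n|)$. Elsewhere,
\[
\tilde w_s=(1+[q])^{-1}[p][q]\,\tilde w=\big(-\operatorname{diag}(p\bar q,\bar pq)+O(|q|^2)\big)\tilde w .
\]
On the intervals complementary to the zones, the quantities $\sup|q|$ and $\int|q|^2$ and the jumps are negligible, even after summing over these intervals.

In $p\bar q$, the term with indices $m\ne n$ is a multiple of $e^{\ii(m-n)\sqrt t\,s}\,\bar g(s-s_n)$. So the integral of all these terms over any interval is $O(t^{-1/2})$. What remains is $\sum_n|\beta_n|^2\bar g(s-s_n)$. It does not depend on $z$, and its real part is negligible in $L^1$ outside the zones. Hence the propagators over the complementary intervals are diagonal unitary matrices independent of $z$, up to a negligible total error.

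\emph{Conclusion.} We multiply these propagators and move the diagonal factors away from $s=(2K+1)\sqrt t$, until they act on $e_1$ or $e_2$. This changes only the phases of the $F_n$ and produces the constants $c_\pm$. By a diagonal argument, all these phases converge along a sequence $t\to\infty$. This proves the convergence for real $\xi$.

At $x=(2K+1)t$, the function $e^{2\ii\theta}$ converges along a further subsequence, locally uniformly in $\xi\in\C$, to a nonzero multiple of $e^{-\ii(K+1/2)\xi}$. The functions $e^{\pm\ii\theta}\phi_\pm$ are holomorphic and bounded by $1$ in the upper half-plane, and we now know that they converge pointwise on $\R$. By the Poisson formula they converge locally uniformly for $\Im\xi>0$. The limits are determined by their boundary values, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M. Alexis and C. Thiele, \emph{Nonlinear Fourier series}, arXiv:2611.26477.

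\bibitem{AS} P. Antonelli and B. Shakarov, \emph{Stability of cnoidal waves for the damped nonlinear Schr\"odinger equation}, arXiv preprint, December 2022.

\bibitem{BV} V. Banica and L. Vega, \emph{Evolution of polygonal lines by the binormal flow}, Ann. PDE 6 (2020); arXiv:1807.06948.

\bibitem{BF} T. B. Benjamin and J. E. Feir, \emph{The disintegration of wave trains on deep water. Part 1. Theory}, J. Fluid Mech. 27 (1967), 417--430.

\bibitem{BZM} S. P. Burtsev, V. E. Zakharov and A. V. Mikhailov, \emph{Inverse scattering method with variable spectral parameter}, Theoret. and Math. Phys. 70 (1987), 227--240.

\bibitem{CGS} F. Coppini, P. G. Grinevich and P. M. Santini, \emph{The effect of a small loss or gain in the periodic NLS anomalous wave dynamics. I}, arXiv:1910.13176.

\bibitem{Fache} L. Fache et al., \emph{Perturbed nonlinear evolution of optical soliton gases: growth and decay in integrable turbulence}, arXiv:2503.13030.

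\bibitem{FlM} H. Flaschka and D. W. McLaughlin, \emph{Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions}, Progr. Theoret. Phys. 55 (1976), 438--456.

\bibitem{FM} M. G. Forest and D. W. McLaughlin, \emph{Modulations of perturbed KdV wavetrains}, SIAM J. Appl. Math. 44 (1984), 287--300.

\bibitem{GK} B. Gr\'ebert and T. Kappeler, \emph{The Defocusing NLS Equation and Its Normal Form}, European Mathematical Society, 2014.

\bibitem{GS} P. G. Grinevich and P. M. Santini, \emph{The finite-gap method and the periodic NLS Cauchy problem of anomalous waves for a finite number of unstable modes}, Russian Math. Surveys 74 (2019), 211--263.

\bibitem{Huang} G. Huang, \emph{An averaging theorem for a perturbed KdV equation}, Nonlinearity 26 (2013); arXiv:1301.1585.

\bibitem{Kam} A. M. Kamchatnov, \emph{On Whitham theory for perturbed integrable equations}, Physica D 188 (2004); arXiv:nlin/0302027.

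\bibitem{KT} T. Kappeler and P. Topalov, \emph{Arnold--Liouville theorem for integrable PDEs: a case study of the focusing NLS equation}, arXiv:2002.11638.

\bibitem{Kim} O. Kimmoun et al., \emph{Modulation instability and phase-shifted Fermi--Pasta--Ulam recurrence}, Sci. Rep. 6 (2016), 28516.

\bibitem{KCB} R. Koch, J.-S. Caux and A. Bastianello, \emph{Generalized hydrodynamics of the attractive non-linear Schr\"odinger equation}, arXiv:2110.14574.

\bibitem{KP} S. B. Kuksin and A. L. Piatnitski, \emph{Khasminskii--Whitham averaging for randomly perturbed KdV equation}, J. Math. Pures Appl. 89 (2008), 400--428.

\bibitem{Schur} I. Schur, \emph{\"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind}, J. Reine Angew. Math. 147 (1917), 205--232.

\bibitem{Segur} H. Segur, D. Henderson, J. Carter, J. Hammack, C.-M. Li, D. Pheiff and K. Socha, \emph{Stabilizing the Benjamin--Feir instability}, J. Fluid Mech. 539 (2005), 229--271.

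\bibitem{Sh} B. Shakarov, \emph{Asymptotic stability and sharp decay near homogeneous solutions of a nonlinearly damped Schr\"odinger equation on the torus}, arXiv:2610.16526.

\bibitem{Strebel} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{Th} D. J. Thouless, \emph{Quantization of particle transport}, Phys. Rev. B 27 (1983), 6083--6087.

\bibitem{Young} R. M. Young, \emph{An Introduction to Nonharmonic Fourier Series}, Academic Press, 1980.

\bibitem{Zener} C. Zener, \emph{Non-adiabatic crossing of energy levels}, Proc. Roy. Soc. London A 137 (1932), 696--702.

\end{thebibliography}

\end{document}
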